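\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,latexsym,amsmath}
\newcommand{\gog}{{\mathfrak g}}
\newcommand{\nog}{{\mathfrak n}}
\newcommand{\mog}{{\mathfrak m}}
\newcommand{\bog}{{\mathfrak b}}
\newcommand{\tog}{{\mathfrak t}}
\newcommand{\uog}{{\mathfrak u}}
\newcommand{\aog}{{\mathfrak a}}
\newcommand{\hog}{{\mathfrak h}}
\newcommand{\cog}{{\mathfrak c}}
\newcommand{\LC}{{\cal L}}
\newcommand{\Dp}{\Delta_+}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\St}[1]{\par\medskip\noindent{\bf #1}.}
\newcommand{\Pf}{\par\noindent{\bf Proof}. }
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Coadjoint invariants of regular factors\\ and basic cells in all classical types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

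\section*{\S 0. Introduction}

The orbit method \cite{K} reduces the representation theory of a unipotent group to the
study of its coadjoint orbits. For a maximal unipotent subgroup $N$ of a classical group
a list of all orbits is out of reach. One therefore cuts $\nog^*$ into finitely many
natural invariant pieces and asks for the generic orbits of each piece.

For the unitriangular group this has been done. A.N.~Panov computed the index \cite{P1}
and generators of the field of invariants \cite{P2} for every regular factor $\nog/\mog$,
that is, for every quotient by an ideal spanned by root vectors. In \cite{P3} he extended
these results to the basic cells that come from C.~Andr\'e's decomposition \cite{A}.
Much less was known in the other types. The case $\mog=0$ is governed by Kostant's cascade
\cite{Ko}, and orbits of maximal and submaximal dimension are studied in \cite{IV}.
For an arbitrary $\mog$, C.~Righi and R.~Yu \cite{RY} carried Panov's rule over to all
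root systems and obtained upper bounds for the indices of $\nog/\mog$ and $\bog/\mog$,
where $\bog$ is the Borel subalgebra. Both bounds are exact in type $A$. They found that
the first one is not exact in general.

In this paper we solve the problem in types $B$, $C$ and $D$, for all regular factors
and, more generally, for all basic cells. Type $A$ is contained as a special case.
To a cell we attach a set $S$ of pairs of integers, by a rule that operates on
involutions instead of sets of roots. We construct polynomials $P_\xi$, $\xi\in S$, which
\emph{freely generate the field of invariants of the cell, and whose generic level sets
are single coadjoint orbits} (Theorem 3.3). For a regular factor of a classical Lie
algebra of rank $n$ this gives the exact formulas (Theorem 3.5)
$$\ind \nog/\mog=|S|,\qquad
\ind\bog/\mog=|S|+n-2\rk\{\eps_i+\eps_j:\ (i,j)\in S\}.$$

The rule is described in \S 1. In \S 2 we study the Lie algebras
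$\mathfrak{so}(V)\cap\mathfrak{ut}(E)$, where $E$ is an \emph{arbitrary} complete flag in
a quadratic space $V$. The key fact is that this class of algebras is closed under passing
to the stabilizer of a generic linear form on a subquotient of the flag. In \S 3 we use
this fact to prove the theorems by induction; the symplectic case is reduced to the same
orthogonal class. We do not treat the exceptional types. Our results concern the field
of invariants, and do not address the conjecture on the algebra of invariants
in \cite{P2}.

The ground field $K$ is algebraically closed, of characteristic zero. Let $\gog$ be
$\mathfrak{so}(d)$ or $\mathfrak{sp}(d)$. Put $n=[d/2]$ and $\bar\imath=d+1-i$. Choose a
basis $b_1,\ldots,b_d$ of $K^d$ with $(b_i,b_j)=0$ for $j\ne\bar\imath$, and
$(b_{\bar\imath},b_i)=1$ for $i\leq\bar\imath$. Let $B=TN$ be the group of upper triangular
matrices in the corresponding connected group, and $\bog=\tog\oplus\nog$ its Lie algebra.
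We identify $\gog$ with $\Lambda^2K^d$, respectively $S^2K^d$, by
$$(a\wedge b)v=(b,v)a-(a,v)b,\qquad (ab)v=(b,v)a+(a,v)b .$$
A \emph{positive root} is a pair $(i,j)$ such that $i+j\leq d$ and $i<j$ (respectively
$i\leq j$). Denote the set of positive roots by $\Dp$. The elements
$y_{ij}=b_i\wedge b_j$ (respectively $b_ib_j$), $(i,j)\in\Dp$, form a basis of $\nog$.
The weight of $y_{ij}$ is $\eps_i+\eps_j$, where $\eps_{\bar\imath}=-\eps_i$. We represent
$f\in\nog^*$ by a skew-symmetric (respectively symmetric) matrix $\Phi$ with
$\Phi_{ij}=f(y_{ij})$ for $(i,j)\in\Dp$.

A subset $D\subset\Dp$ is \emph{basic} if no two of its roots have a common index
(cf.\ \cite{AN}). For $(i,j)\in D$ we write $D(i)=j$, $D(j)=i$, and call $i$ and $j$
\emph{matched}. The \emph{basic cell} $X_D\subset\nog^*$ is defined by the conditions
$$\rk(\Phi_{ab})_{a\leq i,\ b\leq j}=\#\{a\leq i:\ a\mbox{ is matched},\ D(a)\leq j\}
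\qquad (i+j\leq d).\eqno(0.1)$$
The cells are $B$-stable, and they partition $\nog^*$ by Lemma 2.1 below. If $d=2n$ and
$j>n$ for all $(i,j)\in D$, we get the basic cells of the unitriangular group of size $n$.

A property holds for a \emph{general} point of an irreducible variety if it holds on a
dense open subset.

\section*{\S 1. Diagrams and involutions associated with a basic subset}

A \emph{diagram} is a pair $(I,\pi)$, where $I\subset\{1,\ldots,d\}$ and $\pi$ is an
involution of $I$. We picture $I$ on a line, join $i$ to $\pi(i)$ by an arc, and draw
fixed points as loops. Let $a<b$ be neighbours in $I$. The \emph{move} at $(a,b)$ is
defined as follows.
\begin{itemize}
\item[(i)] If $\pi(a)=b$, this arc is replaced by two loops.
\item[(ii)] If $\pi(a)<\pi(b)$, nothing changes.
\item[(iii)] In the remaining case, $\pi$ is conjugated by the transposition of $a$ and $b$.
\end{itemize}
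Moves of kinds (i) and (ii) are called \emph{idle}. The moves are those of the
Richardson--Springer monoid action for the pair $(\mathrm{GL},\mathrm O)$, see \cite{RS}.

Fix a basic subset $D$. We shall construct a sequence of diagrams, each satisfying
$$i+\pi(i)>d\ \mbox{ for all } i\in I,\qquad
D(i)\in I\setminus\{i\}\ \mbox{ for all matched } i\in I,\eqno(1.1)$$
and along the way we shall \emph{mark} certain pairs.

\St{Definition 1.1} \emph{The initial diagram.} In the orthogonal case
$I=\{1,\ldots,d\}$ and $\pi(i)=\bar\imath$. In the symplectic case we modify this diagram
using $D_0=\{(i,j)\in D:\ j\leq n\}$. For each $(i,j)\in D_0$ we mark $(i,j)$, delete the
points $i,j$, and join $\bar\imath$ to $\bar\jmath$. In both cases (1.1) holds.

\emph{A step.} Let $t=\min I$ and $p=\pi(t)$. If $p=t$, put $k=t$. Otherwise put $k=D(t)$
if $t$ is matched, and
$$k=\min\{j\in I:\ j>t,\ t+j>d\}$$
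if it is not. By (1.1), $k\leq p$. Put $J=\{j\in I:\ k\leq j<p\}$.

If $J$ is empty, delete $t$ and $p$. If $J=\{k=j_0<j_1<\ldots<j_l\}$, proceed as follows.
\begin{itemize}
\item[1)] Mark $(t,k)$.
\item[2)] Perform the moves at $(j_0,j_1),\ldots,(j_{l-1},j_l)$, in this order. Mark
$(t,j_a)$ whenever the move at $(j_{a-1},j_a)$ is idle.
\item[3)] Delete $t$ and $p$. Rename the points $j_0,\ldots,j_{l-1},j_l$ as
$j_1,\ldots,j_l,p$.
\end{itemize}
In all cases we obtain a diagram $(I',\pi')$ with $I'=I\setminus\{t,k\}$. Steps are
repeated until the diagram is empty. The set of all marked pairs is denoted by $S=S(D)$.

\medskip
A marked pair need not be a positive root. We call $j\in J$ a \emph{record} if
$\pi(j)>\pi(i)$ for all $i\in J$ with $i<j$. We call $j\in J$ \emph{closing} if
$j=\max\{\pi(i):\ i\in J,\ i<j\}$. Here $\pi$ is the involution before the step.

\St{Lemma 1.2} \emph{The pair $(t,j)$, $j\in J$, is marked if and only if $j$ is a record
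or is closing. The diagram $(I',\pi')$ satisfies} (1.1).
\Pf Put $J_a=\{j_0,\ldots,j_a\}$ and $\rho_a=\max\pi(J_a)$. The first $a$ moves do not
affect the arcs having no end in $J_a$, and an outside point joined to $J_a$ stays joined
to $J_a$. We show by induction that after $a$ moves the point $j_a$ is joined to $\rho_a$
if $\rho_a\notin J_a$, and carries a loop otherwise. This is clear for $a=0$.
Let $j=j_{a+1}$, and note that $\pi(j)\in J_a$ implies $\rho_a\geq j$. There are three cases.

a) $\rho_a=j$, that is, $j$ is closing. The move is of kind (i).

b) $\pi(j)>\rho_a$, that is, $j$ is a record. Then $\pi(j)\notin J_a$. So $j$ is still
joined to $\pi(j)$, which lies to the right of the partner of $j_a$. The move is of
kind (ii).

c) $\pi(j)<\rho_a\ne j$. If $\rho_a>j$, the partner of $j$ is $\pi(j)$ or a point of $J_a$.
If $\rho_a<j$, it is $\pi(j)$, and $\pi(j)<j_0$. Either way it lies to the left of the
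partner of $j_a$, and $j_a$ is not joined to $j$. The move is of kind (iii).

In each case the inductive claim holds for $a+1$. This proves the first assertion.

Since $p+i>p+t>d$ for $i\in I'$, the inequality in (1.1) holds for the arc at the new
point $p$. The point left behind by the above move gets the name $j$. In case c) it takes
over the arc of the old point $j$. In cases a) and b) it gets an arc to $\rho_a$, or else
a loop, and then $j\geq\rho_a$. As $j+\rho_a>k+\pi(k)>d$, the inequality is preserved.
Finally, if $t$ is matched, then $t$ and $k=D(t)$ are removed together. If it is not, then
$t+k>d$, and $k$ is not matched either, for otherwise $D(k)\leq d-k<\min I$. $\Box$

\medskip
Now let $\mog$ be an ideal of $\nog$ spanned by the $y_{ij}$ with $(i,j)\in M\subset\Dp$,
and let $\LC=\nog/\mog$. In type $D$ the sets $\{i:(i,n)\in M\}$ and $\{i:(i,n+1)\in M\}$
are initial segments. Exchanging $b_n$ and $b_{n+1}$ if necessary, we assume that the first
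contains the second. Then in all types $M$ contains, together with $(i,j)$, every root
$(a,b)$ with $a\leq i$, $b\leq j$.

Define a basic subset $D_\LC$ as follows. For $t=1,2,\ldots$ in turn, if $t$ is not yet
matched, match it with the least unmatched $j$ such that $(t,j)\in\Dp\setminus M$, provided
that there is one.

\St{Lemma 1.3} \emph{The cell of $D_\LC$ is a dense subset of $\LC^*$.}
\Pf It lies in $\LC^*$ by (0.1), because $D_\LC\cap M=\varnothing$. Apply the elimination
from the proof of Lemma 2.1 to a general (skew-)symmetric matrix $\Phi$ vanishing on $M$.
The pivot of the first remaining row $t$ is its first entry that is not forced to vanish.
If $(a,b)\in M$ and $a,b>t$, then $\Phi_{tt}=\Phi_{ta}=\Phi_{tb}=0$, so the elimination does
not change the entry $(a,b)$. Hence the remaining matrix is again general among those
vanishing on $M$. A pivot $(t,j)$ with $t+j>d$ has no effect on later pivots in $\Dp$.
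So the pivots lying in $\Dp$ form $D_\LC$. $\Box$

\St{Example 1} Let $\gog=\mathfrak{so}(7)$ and $\mog=Ky_{12}$. Then
$D_\LC=\{(1,3),(2,4)\}$. We write diagrams as products of cycles.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline diagram & $t,\ k,\ p$ & $J$ & marked pairs\\
\hline $(17)(26)(35)(4)$ & $1,\ 3,\ 7$ & $\{3,4,5,6\}$ & $(1,3),\ (1,5)$\\
\hline $(26)(4)(5)(7)$ & $2,\ 4,\ 6$ & $\{4,5\}$ & $(2,4),\ (2,5)$\\
\hline
\end{tabular}
\end{center}
The next diagram is $(5)(6)(7)$, and it gives no further marks.

\St{Example 2} Let $\gog=\mathfrak{sp}(6)$ and $\mog=Ky_{11}\oplus Ky_{12}$. Then
$D_\LC=D_0=\{(1,3),(2,2)\}$, the initial diagram is $(46)(5)$, and
$S=\{(1,3),(2,2),(4,5)\}$.

\section*{\S 2. Reduction of flags in a quadratic space}

Let $V$ be a space with a basis $(b_i)_{i\in I}$. For any integer $i$ let $E_i$ be the span
of the $b_a$ with $a\leq i$. These subspaces form a complete flag $E$. A basis $(e_i)$ is
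\emph{admissible} if $e_i\in b_i+E_{i-1}$ for all $i\in I$. The restrictions of a bilinear
form to the products $E_i\times E_j$ are called its \emph{corners}. The following normal
form is well known.

\St{Lemma 2.1} \emph{A symmetric or skew-symmetric form $Q$ on $V$ has a monomial matrix
(at most one nonzero entry in each row) in some admissible basis. For any corner, take the
rows and columns of its nonzero entries in this matrix. The minor of $Q$ with these rows
and columns has the same nonzero value in all admissible bases.}
\Pf Let $t$ be the first nonzero row, and $Q_{tp}$ its first nonzero entry. If $p>t$, make
$b_p$ isotropic by adding a multiple of $b_t$. Project the other basis vectors to
$\langle b_t,b_p\rangle^\perp$. This change is admissible, since $b_j\perp b_t$ for $j<p$.
Continue by induction. The minor in question is the only nonzero minor of its size in the
monomial corner, so the second assertion follows from the Cauchy--Binet formula. $\Box$

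\medskip
We call these minors the \emph{corner minors}. They determine the monomial matrix, and the
ranks of the corners determine the positions of its nonzero entries.

Let now $Q$ be symmetric and nondegenerate, with a monomial admissible basis $(e_i)$. The
\emph{type} of $E$ (or of $Q$) is the involution $\pi$ such that $Q(e_i,e_{\pi(i)})\ne0$.
Denote by $U(E)$ the unipotent group of all isometries $g$ with $(g-1)E_i\subset E_{i-1}$
for all $i$, and by $\uog(E)\subset\Lambda^2V$ its Lie algebra. Up to nonzero factors,
$e_i\wedge e_j$ sends $e_{\pi(j)}$ to $e_i$, sends $e_{\pi(i)}$ to $e_j$, and kills the other
basis vectors. Therefore
$$\uog(E)=\mathrm{span}\{e_i\wedge e_j:\ i<\pi(j),\ j<\pi(i)\}.\eqno(2.1)$$

Let $a<b$ be neighbours in $I$. The flags obtained from $E$ by replacing $E_a$ with a
different subspace form an affine line $\ell$.

\St{Lemma 2.2} \emph{The group $U(E)$ acts on $\ell$ trivially if the move at $(a,b)$ is
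idle, and transitively otherwise. For a general $\widetilde E\in\ell$, the type of
$\widetilde E$ is the result of this move, and the stabilizer of $\widetilde E$ in $U(E)$
equals $U(\widetilde E)$.}
\Pf Put $\Pi=E_b/E_{a-1}$. The only element in (2.1) that can act nontrivially on $\Pi$ is
$e_a\wedge e_{\pi(b)}$. It is a nonzero element of $\uog(E)$ exactly in case (iii). This
proves the first assertion.

If $\{a,b\}$ is $\pi$-stable, the plane $\langle e_a,e_b\rangle$ is nondegenerate. A general
line in it is anisotropic, so we get two loops, as required. Suppose that $\{a,b\}$ is not
$\pi$-stable. Exchanging $e_a$ and $e_b$ in case (iii), we reduce to the case
$\pi(a)<\pi(b)$. Then $x=e_b\wedge e_{\pi(a)}$ preserves all members of the flag except
$E_a$. On $\Pi$ it kills $e_b$ and sends $e_a$ to a nonzero multiple of $e_b$. So the
isometries $\exp(cx)$, $c\in K$, carry the flag to a general flag of $\ell$, and the two
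have the same type.

Let $U_0$ be the group of isometries that act trivially on all quotients of the partial flag
obtained by omitting $E_a$. A unipotent operator on $\Pi$ with two invariant lines is trivial.
Hence the stabilizer of $\widetilde E$ in $U(E)$ is $U_0$. A move repeated at the same place
is always idle. By the first assertion applied to $\widetilde E$, the group $U(\widetilde E)$
acts trivially on $\Pi$. So it also equals $U_0$. $\Box$

\medskip
For a skew-symmetric form the last assertion fails when $\pi(a)=b$. This is why we work
with quadratic spaces even in type $C$.

Let $J=\{j\in I:\ k\leq j<p\}=\{k=j_0<\ldots<j_l\}$. Let $W$ be the space of linear forms on
$E_{p-1}$ that vanish on $E_{k-1}$. For $\ph\in W$ put $\ph_i=\ph(b_i)$. If $\ph_k\ne0$,
denote by $E^\ph$ the flag obtained from $E$ by replacing $E_{j_{a-1}}$ with
$E_{j_a}\cap\ker\ph$ for $a=1,\ldots,l$.

Write $Q_{R,C}$ for the submatrix of $Q$, in the basis $(b_i)$, with rows $R$ and columns $C$.
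Write $\ph_C$ for the row $(\ph_i)_{i\in C}$. For a record $j\in J$ put
$$P_j=\det\begin{pmatrix}\ph_{C\cup\{j\}}\\ Q_{\pi(C),\,C\cup\{j\}}\end{pmatrix},
\qquad C=\{i\in I:\ i<j,\ \pi(i)<\pi(j)\}.\eqno(2.2)$$
For a closing $j\in J$ put
$$P_j=\det\begin{pmatrix}0&\ph_Z\\ \ph_Z^{\top}&Q_{Z,Z}\end{pmatrix},
\qquad Z=\{i\in I:\ i\leq j,\ \pi(i)\leq j\}.\eqno(2.3)$$

\St{Proposition 2.3} \emph{{\rm 1)} The functions $P_j$ on $W$ do not depend on the admissible
basis. In particular they are $U(E)$-invariant. They are algebraically independent.}

\emph{{\rm 2)} For a general $\ph\in W$, the type of $E^\ph$ is the result of the moves at
$(j_0,j_1),\ldots,(j_{l-1},j_l)$, and the stabilizer of $\ph$ in $U(E)$ is $U(E^\ph)$.}

\emph{{\rm 3)} The common level set of the $P_j$ through a general $\ph$ is the
$U(E)$-orbit of $\ph$.}
\Pf 1) Let $j$ be a record. Then $\delta=\det Q_{\pi(C),C}$ is the corner minor of
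$E_{\pi(j)-1}\times E_j$. We have $P_j=\pm\delta\,\ph(w)$, where
$w\in b_j+\langle b_i:i\in C\rangle$ is orthogonal to the $b_i$ with $i\in\pi(C)$. The rows
$\pi(C)$ span all rows of the corner, so $w\perp E_{\pi(j)-1}$. Thus $w-e_j$ is a
combination of the $e_i$ with $i<j$, $\pi(i)>\pi(j)$. All such $i$ are less than $k$. Hence
$$P_j=\pm\delta\,\ph(e_j).$$
Let $j$ be closing. The radical of $Q$ on $E_j$ is spanned by the $e_i$ with
$i\leq j<\pi(i)$. It lies in $E_{k-1}$, so $\ph$ vanishes on it. Since
$\delta=\det Q_{Z,Z}$ is the corner minor of $E_j\times E_j$, the $b_i$ with $i\in Z$ form a
basis of $E_j$ modulo the radical. Therefore
$$P_j=-\delta\,\ph_ZQ_{Z,Z}^{-1}\ph_Z^\top
=-\delta\sum_{i\in Z}\frac{\ph(e_i)\,\ph(e_{\pi(i)})}{Q(e_i,e_{\pi(i)})}.$$
By Lemma 2.1 both expressions are the same for all admissible bases $(b_i)$. They also show
that $P_j$ depends only on $\ph|_{E_j}$ and has degree one in $\ph_j$. (In the closing case the
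coefficient is a nonzero multiple of $\ph(e_{\pi(j)})$, and $\pi(j)\in J$.) This gives
algebraic independence.

2) Let $E^{(a)}$ be the flag after the first $a$ replacements. It depends only on
$\ph|_{E_{j_a}}$. When $\ph|_{E_{j_{a-1}}}$ is fixed, $\ph_{j_a}$ is a coordinate on the line
$\ell$ of Lemma 2.2 attached to $E^{(a-1)}$ and $(j_{a-1},j_a)$. A unipotent element fixes a
linear form if and only if it preserves its kernel. By induction on $a$, Lemma 2.2 shows
that for a general $\ph$ the flag $E^{(a)}$ has the type given by the first $a$ moves, and the
stabilizer of $\ph|_{E_{j_a}}$ in $U(E)$ is $U(E^{(a)})$.

3) Suppose that $P_j(\psi)=P_j(\ph)$ for all $j$. Then $\psi_k=\ph_k$. Assume that after a
conjugation $\psi$ agrees with $\ph$ on $E_{j_{a-1}}$. If the $a$th move is not idle, then
$U(E^{(a-1)})$ is transitive on $\ell$, and we can make $\psi$ agree with $\ph$ on $E_{j_a}$.
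If it is idle, then $j_a$ is a record or is closing, by Lemma 1.2. Then the equality of the
values of $P_{j_a}$ forces $\psi_{j_a}=\ph_{j_a}$. $\Box$

\medskip
We also need the standard reduction along an abelian ideal (cf.\ \cite{K,Ra}).

\St{Lemma 2.4} \emph{Let $U$ be a unipotent group, $\aog$ an abelian ideal of its Lie algebra
$\uog$, and $\ph\in\aog^*$. Suppose that the stabilizer of $\ph$ is $H\ltimes\exp\aog$. Two
extensions of $\ph$ to $\uog$ are $U$-conjugate if and only if their restrictions to
$\hog=\mathrm{Lie}\,H$ are $H$-conjugate.}
\Pf A conjugating element must stabilize $\ph$. For $a\in\aog$, the element $\exp a$ adds to
any extension of $\ph$ the form $x\mapsto\ph([x,a])$. These forms make up the annihilator of
$\hog+\aog$. $\Box$

\section*{\S 3. Field of invariants}

Let $(I,\pi)$ be a diagram satisfying (1.1). Let $V$ and $E$ be as in \S 2, and let $Q$ be of
type $\pi$. Denote by $Y$ the set of skew-symmetric forms $\Phi$ on $V$ such that
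$$\rk\Phi|_{E_i\times E_j}=\#\{a\in I:\ a\leq i,\ a\mbox{ is matched},\ D(a)\leq j\}
\qquad(i+j\leq d).\eqno(3.1)$$
A form $\Phi$ is a linear function on $\Lambda^2V$. Let $f_\Phi$ be its restriction to
$\uog(E)$. By (1.1) and (2.1), $E_i\wedge E_j\subset\uog(E)$ for $i+j\leq d$. So (3.1) is a
condition on $f_\Phi$ only.

\St{Definition 3.1} To each pair $\xi$ marked in the steps starting from $(I,\pi)$ we attach a
polynomial $P_\xi(Q,\Phi)$ in the entries of $Q$ and $\Phi$. Let $t,k,p$ be as in
Definition 1.1. For the pairs $(t,j)$ marked in the first step, $P_{(t,j)}$ is the determinant
(2.2) or (2.3) with $\ph_i=\Phi_{ti}$.

Let $V'$ be the $Q$-orthogonal complement of $\langle b_t,b_p\rangle$. Let $\hat b_j$ be
$Q_{tp}^2$ times the orthogonal projection of $b_j$ to $V'$; its coordinates are polynomials in
the entries of $Q$. For $j\in I'$ put
$$c_j=\left\{\begin{array}{ll}
\hat b_j,& j<k\ \mbox{ or }\ j>p,\\
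\Phi_{tk}\hat b_j-\Phi_{tj}\hat b_k,& k<j<p,\\
\hat b_k,& j=p,\end{array}\right.
\qquad
\begin{array}{l}Q'_{ij}=Q(c_i,c_j),\\[2pt] \Phi'_{ij}=\Phi(c_i,c_j).\end{array}\eqno(3.2)$$
For the pairs $\xi$ marked in later steps put $P_\xi(Q,\Phi)=P_\xi(Q',\Phi')$.

\St{Proposition 3.2} \emph{Fix $Q$ of type $\pi$.}

\emph{{\rm 1)} The variety $Y$ is irreducible, and the $P_\xi$ are algebraically independent
on it.}

\emph{{\rm 2)} On $Y$ the $P_\xi$ depend only on $f_\Phi$, and do not depend on the admissible
basis. In particular they are $U(E)$-invariant.}

\emph{{\rm 3)} For $\Phi$ in a dense subset of $Y$ the following holds. If $\Psi\in Y$ and
$P_\xi(Q,\Psi)=P_\xi(Q,\Phi)$ for all $\xi$, then $f_\Psi$ and $f_\Phi$ are $U(E)$-conjugate.}
\Pf We use induction on $|I|$. Let $Y'$ be the variety (3.1) for $I'$.

If $p=t$, then $2t>d$, so (3.1) imposes nothing. By (2.1), $\uog(E)$ equals the algebra of the
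induced flag in $V'=b_t^\perp$, and all assertions follow from those for $I'$.

Let $p>t$. Put $u=b_t$ and $\ph=\Phi(u,\cdot)|_{E_{p-1}}$. The vector $u$ is isotropic, orthogonal
to $E_{p-1}$, and fixed by $U(E)$. So $\aog=u\wedge E_{p-1}$ is an abelian ideal of $\uog(E)$. As a
module it is isomorphic to $E_{p-1}/Ku$, and $\ph$ is the restriction of $f_\Phi$ to it.
If $k=p$, then in what follows $W=0$, $E^\ph=E$, and the condition $\ph_k\ne0$ is omitted.

\smallskip
a) \emph{The rank conditions.} The conditions (3.1) with $i=t$ say that $\ph\in W$ and, if $t$ is
matched, that $\ph_k\ne0$. If $t$ is not matched, the entry $\ph_k$ does not occur in (3.1). Thus
$\ph_k\ne0$ on a dense open subset $Y^\circ$ of $Y$.

Fix a first row of $\Phi$ with $\ph\in W$ and $\ph_k\ne0$. Then $(c_j)$ is a basis of $V'$, and
$Q'$ is fixed. We claim that $\Phi\in Y$ if and only if $\Phi'\in Y'$. All nonempty corners in
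(3.1) lie in $E_{d-t}\times E_{d-t}$, and $d-t<p$. The vectors $u$, $c_j$ $(j\leq d-t)$, together
with $b_k$ if $t$ is matched, form a basis of $E_{d-t}$ compatible with the flag, and
$\Phi(u,c_j)=0$ for these $j$. If $t$ is not matched, the claim follows at once. If $t$ is
matched, add multiples of $u$ to these $c_j$ so that $\Phi(b_k,c_j)=0$. This does not change
$\Phi(c_i,c_j)$, and it splits off the block with indices $t,k$. This block accounts for the
root $(t,k)$ in (3.1), and the claim follows again.

Using the basis $u,b_p,(c_j)$ of $V$, we see that $Y^\circ$ is the product of the irreducible
variety of first rows, the variety $Y'$, and the affine space of the values $\Phi(b_p,c_j)$.
Hence $Y$ is irreducible.

\smallskip
b) \emph{The stabilizer.} Let $E'$ be the flag in $V'$ defined by $(c_j)$. The flag $E^\ph$ is
defined by the ordered basis
$$u,\quad (c_j)_{j\leq p},\quad b_p,\quad (c_j)_{j>p}.$$
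Take a monomial basis in $V'$ and make $b_p$ isotropic by adding a multiple of $u$. Then (2.1)
gives $\uog(E^\ph)=\uog(E')\ltimes\aog$. From now on let $\ph$ be general. By Proposition 2.3(2),
the form $Q'$ has type $\pi'$, and the stabilizer of $\ph$ is $U(E')\ltimes\exp\aog$. The
restriction of $f_\Phi$ to $\uog(E')$ is $f_{\Phi'}$.

The polynomials of the first step are algebraically independent functions of $\ph$. For each
general first row, the remaining ones are algebraically independent on $Y'$ by induction.
This proves 1).

\smallskip
c) \emph{Invariance.} Assertion 2) is a family of polynomial identities on $Y$, one for each
change of basis and each form vanishing on $\uog(E)$ that is added to $\Phi$. So we may check it
for general $\ph$. For the first step it is Proposition 2.3(1). Both $Q'$ and $f_{\Phi'}$ are
determined by $f_\Phi$. By induction, so are the remaining polynomials.

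Let $(\tilde b_i)$ be another admissible basis, giving $\widetilde V'$ and $(\tilde c_j)$. Since
$\tilde b_p\in b_p+E_{p-1}$, there is $g\in\exp\aog$ with $gb_p\in\tilde b_p+Ku$. Then
$gV'=\widetilde V'$. This $g$ acts trivially on $u^\perp/Ku$, and $Q_{tp}$, $\ph_k$ are the same for
both bases. So (3.2) shows that $(\tilde c_j)$ is admissible with respect to $(gc_j)$. In the basis
$(gc_j)$ the matrix of $Q$ is $Q'$. Moreover $f_\Phi(gxg^{-1})=f_\Phi(x)$ for $x\in\uog(E')$, because
$x$ stabilizes $\ph$. By induction both bases give the same values of the $P_\xi$. This proves 2).

\smallskip
d) \emph{Separation.} Let $\ph$ be general, and let $\Phi'$ lie in the dense subset of $Y'$
provided by 3) for $Q'$. Such $\Phi$ are dense in $Y$. Suppose that $\Psi$ gives the same values of
all $P_\xi$. By Proposition 2.3(3) and by 2), after a conjugation we may assume that
$f_\Psi|_\aog=\ph$. Then $\Phi$ and $\Psi$ define the same basis $(c_j)$. By induction $f_{\Psi'}$ and
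$f_{\Phi'}$ are $U(E')$-conjugate. It remains to apply Lemma 2.4. $\Box$

\medskip
We now define the polynomials $P_\xi$, $\xi\in S(D)$, on $X_D$.

\St{The orthogonal case} Take $V=K^d$ with its given form $Q$ and basis $(b_i)$. Then $U(E)=N$ and
$X_D=\{f_\Phi:\Phi\in Y\}$. Put $P_\xi(f)=P_\xi(Q,\Phi)$, where $\Phi$ represents $f$ and has zero
entries for $i+j>d$.

\St{The symplectic case} Put $F=\langle b_1,\ldots,b_n\rangle$. Then
$\nog=\mathfrak{ut}(F)\ltimes S^2F$, the ideal $S^2F$ is abelian, and for $i<j\leq n$ the element
$y_{i\bar\jmath}$ acts on $F$ as $b_i\otimes b_j^*$. The restriction of $f\in X_D$ to $S^2F$ is a
symmetric form $\omega$ on $F$. Its monomial matrix has nonzero entries $\omega_\xi$ exactly at the
places $\xi\in D_0$ and their transposes.

For $\xi=(i,j)\in D_0$ let $P_\xi$ be the corner minor of $\omega$ on
$\langle b_1,\ldots,b_i\rangle\times\langle b_1,\ldots,b_j\rangle$. It equals $\pm\omega_\xi$ times a
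monomial in the $\omega_\eta$, where the roots $\eta$ have smaller first index. So these invariants
and the $\omega_\xi$ are, up to sign, Laurent monomials in each other. The elimination in Lemma 2.1
gives an element of $\mathrm{UT}(F)\subset N$ that makes $\omega$ monomial. It depends polynomially on
$f$ and on the inverses of these $P_\xi$. We apply it to $f$, and assume from now on that $\omega$ is
monomial.

Write $F=F_0\oplus F_1$. Here $F_1$ is spanned by the $b_j$ with $j$ occurring in $D_0$, and the
radical $F_0$ is spanned by the other basis vectors. Let $V=(F_0\oplus F_0^*)\perp F_1$, with the form
$Q$ that is hyperbolic on the first summand and equals $\omega$ on the second. Choose the basis
$$v_a=b_a,\quad v_{\bar a}=b_a^*\quad(b_a\in F_0),\qquad
v_{\bar\jmath}=\frac{b_{D(j)}}{\omega(b_j,b_{D(j)})}\quad(b_j\in F_1).$$
Its index set and type are those of the initial diagram. Also $Q(v_{\bar\jmath},\cdot)|_F=b_j^*$ for
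all $j\leq n$. By (2.1), the algebra $\uog(E)$ of the corresponding flag is the direct sum of three
subspaces:
\begin{itemize}
\item $\Lambda^2F_0$, which acts on $F$ by zero;
\item the span of the $v_a\wedge v_{\bar\jmath}$ with $b_a\in F_0$, $a<j\leq n$, which act on $F$ as
$b_a\otimes b_j^*$;
\item $\mathfrak{ut}(F_1)\cap\mathfrak{so}(F_1)$.
\end{itemize}
So restriction to $F=F_0^\perp$ is a homomorphism $\theta$ of $\uog(E)$ onto the stabilizer $\hog$ of
$\omega$ in $\mathfrak{ut}(F)$, with kernel $\Lambda^2F_0$.

Let $\Psi$ be the skew-symmetric matrix with $\Psi_{ij}=f(\theta(v_i\wedge v_j))$ if
$v_i\wedge v_j\in\uog(E)$, and $\Psi_{ij}=0$ otherwise. For $\xi\in S\setminus D_0$ let $P_\xi(f)$ be
$P_\xi(Q,\Psi)$, multiplied by a power of $\prod_{\eta\in D_0}P_\eta$ that clears the denominators.

\St{Theorem 3.3} \emph{Let $\gog$ be orthogonal or symplectic, let $D$ be a basic subset, and let
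$S=S(D)$.}

\emph{{\rm 1)} The cell $X_D$ is irreducible. The polynomials $P_\xi$, $\xi\in S$, are $N$-invariant and
algebraically independent on $X_D$.}

\emph{{\rm 2)} The coadjoint orbit of a general $f\in X_D$ is given in $X_D$ by the equations
$P_\xi=P_\xi(f)$, $\xi\in S$. Its codimension in $X_D$ is $|S|$.}

\emph{{\rm 3)} $K(X_D)^N=K(P_\xi:\ \xi\in S)$.}
\Pf We first prove 1), and the first claim of 2) for a dense set of $f$. In the orthogonal case this is
Proposition 3.2.

In the symplectic case fix a monomial $\omega$ supported on $D_0$, and consider the forms $f\in\nog^*$
extending it. The conditions (0.1) with $i,j\leq n$ hold. For $i\leq n<j$, the rank in (0.1) is the number
of $a\leq i$ with $b_a\in F_1$, plus the rank of the submatrix with rows $\{a\leq i:\ b_a\in F_0\}$ and
columns $n+1,\ldots,j$. This submatrix is also a submatrix of $\Psi$, with the same indices. So these
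conditions are equivalent to the corresponding conditions (3.1) for $\Psi$. The conditions (3.1) with
$i,j\leq n$ say precisely that a form vanishes on $\ker\theta$. Thus the set of $f\in X_D$ extending $\omega$
is the full preimage of $\{f_\Phi:\Phi\in Y\}\subset\hog^*$ under the affine surjection $f\mapsto f|_\hog$.

This set is irreducible, and its equations do not involve the values $\omega_\xi$. Letting these values
vary over a torus and applying $\mathrm{UT}(F)$, we see that $X_D$ is irreducible. Conjugate forms have the
same monomial $\omega$. By Lemma 2.4, two extensions of $\omega$ are $N$-conjugate if and only if their
pullbacks by $\theta$ are $U(E)$-conjugate. So the remaining assertions follow from Proposition 3.2,
applied for each $\omega$.

In both cases the set of $f$ whose level set is a single orbit is constructible, by Chevalley's theorem.
Being dense, it contains a dense open subset. A general fibre of the dominant map
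$(P_\xi):X_D\to K^S$ has codimension $|S|$, which gives 2). In characteristic zero, rational invariants that
separate the orbits in a dense open subset generate the field of invariants \cite[\S 2]{PV}. This gives 3).
$\Box$

\St{Lemma 3.4} \emph{Each $P_\xi$ is a weight vector for $T$. The weights of the $P_\xi$ span the same
rational vector space as the $\eps_i+\eps_j$, $(i,j)\in S$.}
\Pf Before a given step, write $\equiv$ for congruence modulo the span of the $\eps_i+\eps_j$ over the pairs
marked so far. We claim that there are weights $\chi_i\equiv\eps_i$ $(i\in I)$ such that the current entries
$Q_{ij}$ and $\Phi_{ij}$, as functions of $f$, have weight $\chi_i+\chi_j$, and that
$\eps_i+\eps_{\pi(i)}\equiv0$.

This holds initially with $\chi_i=\eps_i$. In the symplectic case the elimination is $T$-equivariant, and the
weights of the $P_\xi$, $\xi\in D_0$, have the same span as the roots of $D_0$.

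If $j$ is a record, the weight of (2.2) is $\equiv\eps_t+\eps_j$. If $j$ is closing, the weight of (2.3) is
$$\equiv2\eps_t\equiv(\eps_t+\eps_j)+(\eps_t+\eps_{\pi(j)}),$$
and $\pi(j)$ is a record. So the two spans still agree after the step.

Modulo the enlarged span we have $\eps_j\equiv-\eps_t\equiv\eps_p$ for every marked $(t,j)$, in particular for
$j=k$. Hence (3.2) preserves the claim about the $\chi_i$. Now follow the moves, giving the travelling point
the weight $-\eps_t$. A move of kind (iii) carries the weights along with the arcs. An idle move involves two
points of weight $\equiv-\eps_t$, and in kind (i) their sum is $\equiv0$. In all cases the weights at the ends of
each arc or loop still have sum $\equiv0$. $\Box$

\medskip
Let $r$ be the rank of the system $\{\eps_i+\eps_j:\ (i,j)\in S\}$. By Lemma 3.4 a general $T$-orbit in $K^S$
has dimension $r$. So a general $B$-orbit in $X_D$ has codimension $|S|-r$. In particular, $X_D$ contains a
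dense $B$-orbit if and only if this system is linearly independent.

\St{Theorem 3.5} \emph{Let $\LC=\nog/\mog$ be a regular factor for an orthogonal or symplectic Lie algebra of
rank $n$, and let $S=S(D_\LC)$. The field of invariants of the coadjoint representation of $\LC$ is freely
generated by the polynomial invariants $P_\xi$, $\xi\in S$, and
$$\ind\nog/\mog=|S|,\qquad \ind\bog/\mog=|S|+n-2r.$$
In particular, $\bog/\mog$ is a Frobenius Lie algebra if and only if the weights $\eps_i+\eps_j$, $(i,j)\in S$,
form a basis of $\tog^*$.}
\Pf The assertions about $\LC$ follow from Lemma 1.3 and Theorem 3.3. We pass to $\bog/\mog=\tog\oplus\LC$ by
means of the weights of the invariants, as was done for type $A$ in \cite{RY}.

Let $f$ be a general linear form on $\bog/\mog$, and put $f_0=f|_\LC$, $\beta(x,y)=f([x,y])$. The
$\beta$-orthogonal space $\cog$ of $\LC$ is the stabilizer of $f_0$. The $B$-orbit of $f_0$ has dimension
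$\dim\LC-|S|+r$, so $\dim\cog=n+|S|-r$. The solvable algebraic Lie algebra $\cog$ is the sum of the Lie algebra
of a torus and of $\cog\cap\LC$. Hence $\beta(\cog,\cog)=0$.

Let $\tog_0\subset\tog$ be the common kernel of the weights of the $P_\xi$; it has codimension $r$. By
Theorem 3.3 and generic smoothness, the tangent space $\LC\cdot f_0$ is the common kernel of the
$dP_\xi$ at $f_0$. So for $h\in\tog$ we have $h\cdot f_0\in\LC\cdot f_0$ if and only if $h\in\tog_0$.

If $h\in\tog_0$, then $h\in\cog+\LC$, and so $\beta(h,\cog)=0$. If $h\notin\tog_0$, then
$\beta(h,\cog\cap\LC)\ne0$, because $\LC\cdot f_0$ is the annihilator of $\cog\cap\LC$. Thus the pairing
$\beta:\tog\times\cog\to K$ has rank $r$. The radical of $\beta$ consists of the elements of $\cog$ orthogonal to
$\tog$, so its dimension is $n+|S|-2r$. Since $r\leq n$ and $r\leq|S|$, it vanishes exactly when $|S|=r=n$.
$\Box$

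\St{End of Examples 1 and 2} In Example 1 the first step gives $c_2=b_2$, $c_7=b_3$ and
$c_j=y_{13}b_j-y_{1j}b_3$ for $j=4,5,6$. Put $m_j=y_{13}y_{2j}-y_{1j}y_{23}$. Up to sign, the generators are
$$P_{(1,3)}=y_{13},\qquad P_{(1,5)}=2y_{13}y_{15}+y_{14}^2,$$
$$P_{(2,4)}=m_4,\qquad
P_{(2,5)}=\left|\begin{array}{cc}m_4&m_5\\ y_{13}^2&-y_{13}y_{14}\end{array}\right| .$$
Here $|S|=4$ and $r=3$, so $\ind\nog/\mog=4$ and $\ind\bog/\mog=1$. In Example 2 the marked pairs give the basis
$\eps_1+\eps_3$, $2\eps_2$, $-\eps_2-\eps_3$ of $\tog^*$. So $\ind\nog/\mog=3$, and $\bog/\mog$ is Frobenius.

\end{document}
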